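# Gayet's smoothness theorem for associative submanifolds with boundary, from Stokes' formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayet proved that, under two positivity conditions, the associative deformations of an associative submanifold with boundary in a coassociative submanifold form a smooth manifold of the expected dimension. We give a short, self-contained proof. Stokes' formula for the $G_2$ form gives an energy identity, including its boundary term. The Riesz representation theorem then solves the linearized equation. Neither a Weitzenböck formula nor the theory of elliptic boundary problems is used.

## 1. Introduction

### The theorem

Let $M^7$ be a Riemannian manifold with holonomy in $G_2$, with parallel 3-form $\phi(u,v,w)=\langle u\times v,w\rangle$ and curvature $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. Let $Y^3$ be a compact associative submanifold, so that $TY$ is closed under $\times$. Suppose that $\partial Y$ lies in a coassociative submanifold $X^4$, so that $\phi|_X=0$. Let $\mathcal M_{Y,X}$ be the space of associative submanifolds isotopic to $Y$ with boundary in $X$.

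Throughout, $e_1,e_2,e_3=e_1\times e_2$ is an orthonormal frame of $TY$, and $\nabla_i=\nabla_{e_i}$. Such frames orient $Y$. For a section $\psi$ of the normal bundle $\nu$, write $\nabla_u\psi=\nabla^\perp_u\psi-A_\psi u$, where $A_\psi$ is the shape operator. Define $D$ and the symmetric endomorphisms $\mathcal R,\mathcal A$ of $\nu$ by
$$
D\psi=\sum_i e_i\times\nabla_i^\perp\psi,\qquad
\mathcal R\psi=\pi_\nu\sum_iR(e_i,\psi)e_i,\qquad
\langle\mathcal A\psi,\psi\rangle=|A_\psi|^2 .
$$

Along $\partial Y$, let $n$ be the inward unit normal in $Y$, and let $v,\ w=n\times v$ be an orthonormal frame of $T\partial Y$. By Lemma 1 below there are orthogonal splittings
$$
TX|_{\partial Y}=T\partial Y\oplus\nu_X,\qquad \nu|_{\partial Y}=\nu_X\oplus\mu_X,
$$
and for $L=\nu_X$ or $\mu_X$ the operator
$$
\mathcal D_L\psi=\pi_L\big(v\times\nabla_w^\perp\psi-w\times\nabla_v^\perp\psi\big)
$$
is an endomorphism of the bundle $L$.

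Let $H^k$ be the Sobolev space of sections of $\nu$, and $H^k_L$ the subspace of sections with boundary values in $L$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(Y)$. The virtual dimension $\operatorname{index}(Y,X)$ is the index of the linearized problem $D:H^3_{\nu_X}\to H^2$.

**Theorem** (Gayet [5, Theorem 1.5], [6]). *Suppose that $\mathcal R-\mathcal A>0$ on $Y$ and $\mathcal D_{\mu_X}\ge0$ on $\partial Y$. Then $D:H^3_{\nu_X}\to H^2$ is onto with finite-dimensional kernel, and near $Y$ the space $\mathcal M_{Y,X}$ is a smooth manifold of dimension $\operatorname{index}(Y,X)$.*

Gayet states this with both operators positive. A separate theorem of Gayet and Witt [7], which we do not use, evaluates the index as $\sum_j\big(\int_{\Sigma_j}c_1(\nu_X)+1-g_j\big)$. Here the $\Sigma_j$ are the components of $\partial Y$ and the $g_j$ are their genera.

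### Previous proofs

To my knowledge, the only proof of the theorem is Gayet's [5, 6]. Besides the implicit function theorem, it has two main ingredients.

1. **A Bochner argument.** This rests on the formula $D^2=\nabla^{\perp*}\nabla^\perp+\mathcal R-\mathcal A$. Its proof uses the normal curvature, the Ricci equation, the Bianchi identity, the action of $R$ on cross products, and identities for the second fundamental form.
2. **Fredholm theory for Dirac boundary problems** [2]. Ellipticity of the boundary condition is checked in [7] with the symbol of the Calderón projector. The cokernel is then identified with the kernel of the adjoint problem.

Moreno and Sá Earp [14] compute a Weitzenböck formula for general $G_2$-structures.

When there is no boundary, the integrated Weitzenböck formula also follows by comparing two formulas for the second variation of volume, those of Simons [16] and McLean [13]. Lê and Vanžura [11] simplified the proof of McLean's formula using the Harvey–Lawson associator identity. The idea of differentiating a calibration twice, which we use, comes from this line of work; see also Lee and Wang [12]. These formulas are stated for closed submanifolds or compactly supported variations.

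### What is new

The contribution is a proof that dispenses with both ingredients.

* The first is replaced by one application of Stokes' formula (Proposition 2). The operator $\mathcal D_L$ turns out to be exactly the boundary term in the second variation of $\int_Y\phi$. Curvature enters once, through the Jacobi equation, already in the form $\mathcal R$. We never vary the volume, so we need neither of the two second variation formulas nor the Harvey–Lawson identity.
* The second is replaced by the Riesz representation theorem. We use the identity as an estimate and solve $Ds=f$ directly, as in Hörmander's $L^2$ method [9]. The boundary condition on $s$ then holds automatically.

Sections 2–4 contain the argument. Section 5 proves two routine regularity statements, so that no theorem on elliptic operators has to be quoted. We use the following textbook facts about Sobolev spaces on a compact 3-manifold:

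* $H^3\subset C^1$;
* the maps $H^1\to L^2(Y)$ and $H^1\to L^2(\partial Y)$ are compact;
* composition with a smooth fibre-preserving map acts smoothly on $H^2$ sections.

## 2. Linear algebra

The facts in this section are standard; compare [7]. The cross product satisfies $u\times(u\times a)=\langle u,a\rangle u-|u|^2a$. Hence the parallel tensor
$$
\chi(a,b,c)=-a\times(b\times c)-\langle a,b\rangle c+\langle a,c\rangle b
$$
vanishes when $a=b$ or $b=c$, so it is alternating. Its value is orthogonal to $a$, and therefore to all three arguments. On an orthonormal triple it vanishes exactly when $b\times c=\pm a$. Thus $\chi$ vanishes on a 3-plane exactly when that plane is associative.

For $a\in TM|_Y$ we have
$$
\phi(a,e_2,e_3)=\langle a,e_1\rangle. \tag{1}
$$
In particular $\phi(\nu,TY,TY)=0$, and so $TY\times\nu\subset\nu$. For $p\in\nu$, evaluating both sides of $\chi(p,e_1,e_2)=\chi(e_1,e_2,p)$ gives
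$$
\chi(p,e_1,e_2)=e_3\times p=-e_1\times(e_2\times p). \tag{2}
$$
Both formulas remain true under cyclic permutations of the indices.

**Lemma 1.** *The bundle $\nu_X$ lies in $\nu$. For $L=\nu_X$ or $\mu_X$, the map $n\times$ preserves $L$, and $\mathcal D_L$ has order zero.*

*Proof.* Let $a,b\in\nu_X$. Since $\phi|_X=0$, we have $\langle a,n\rangle=\phi(a,v,w)=0$, so $\nu_X\subset\nu$. Likewise $\langle v\times a,b\rangle=0$. Since $v\times$ has square $-1$ on $\nu$, it exchanges the planes $\nu_X$ and $\mu_X$. So does $w\times$. By (2), $n\times p=-v\times(w\times p)$, so $n\times$ preserves both planes. Finally, for a function $h$ and a section $\psi$ of $L$,
$$
\mathcal D_L(h\psi)-h\mathcal D_L\psi=\pi_L\big(dh(w)\,v\times\psi-dh(v)\,w\times\psi\big)=0.\qquad\blacksquare
$$

## 3. The energy identity

**Proposition 2.** *Let $L=\nu_X$ or $\mu_X$. For every $\psi\in H^1_L$,*
$$
\|D\psi\|^2=\|\nabla^\perp\psi\|^2+\int_Y\langle(\mathcal R-\mathcal A)\psi,\psi\rangle+\int_{\partial Y}\langle\mathcal D_L\psi,\psi\rangle. \tag{3}
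$$

*Proof.* By density we may assume that $\psi$ is smooth. Put $\iota_t(y)=\exp_y(t\psi(y))$. Since $d\phi=0$, Cartan's formula gives
$$
\partial_t\,\iota_t^*\phi=d\beta_t,\qquad\text{where}\quad \beta_t=\phi(\partial_t\iota_t,\ d\iota_t\,\cdot\,,\ d\iota_t\,\cdot\,). \tag{4}
$$
We differentiate (4) at $t=0$ and apply Stokes' formula.

*The left side.* The fields $J_i=d\iota_t(e_i)$ are Jacobi fields, with
$$
J_i(0)=e_i,\qquad J_i'(0)=p_i-A_\psi e_i,\qquad J_i''(0)=R(\psi,e_i)\psi,
$$
where $p_i=\nabla_i^\perp\psi$. Let $h(t)=\phi(J_1,J_2,J_3)$. By (1), $h'(0)=-\operatorname{tr}A_\psi$ and $\beta_0=0$. So (4) gives $\operatorname{tr}A_\psi=0$, the familiar fact that $Y$ is minimal.

In the second derivative, the terms containing both a $p_i$ and an $A_\psi e_j$ vanish by (1). This leaves
$$
h''(0)=\sum_i\langle R(\psi,e_i)\psi,e_i\rangle
+2\sum_{\rm cyc}\phi(A_\psi e_1,A_\psi e_2,e_3)
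+2\sum_{\rm cyc}\phi(p_1,p_2,e_3).
$$
The first term is $\langle\mathcal R\psi,\psi\rangle$. The second is twice the sum of the principal $2\times2$ minors of $A_\psi$, which is $(\operatorname{tr}A_\psi)^2-|A_\psi|^2=-\langle\mathcal A\psi,\psi\rangle$. For the third, (2) gives
$$
\langle e_1\times p_1,e_2\times p_2\rangle=-\langle p_1,e_1\times(e_2\times p_2)\rangle=\langle p_1,e_3\times p_2\rangle=-\phi(p_1,p_2,e_3).
$$
Expanding $|D\psi|^2=|\sum_i e_i\times p_i|^2$ shows that the third term is $|\nabla^\perp\psi|^2-|D\psi|^2$. Hence
$$
h''(0)=\langle(\mathcal R-\mathcal A)\psi,\psi\rangle+|\nabla^\perp\psi|^2-|D\psi|^2 .
$$

*The right side.* The curves $t\mapsto\iota_t(y)$ are geodesics. So on $\partial Y$, using (1) and $\psi\in L$,
$$
\beta_0'(v,w)=\phi(\psi,\nabla^\perp_v\psi,w)+\phi(\psi,v,\nabla^\perp_w\psi)=\langle\mathcal D_L\psi,\psi\rangle .
$$
The frame $(n,v,w)$ is positive and $n$ points inward, so $(v,w)$ is negative for the boundary orientation. Stokes' formula therefore reads $\int_Yh''(0)=-\int_{\partial Y}\langle\mathcal D_L\psi,\psi\rangle$, which is (3). $\blacksquare$

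We also need the usual Green formula. For sections $s,\eta$ of $\nu$, the 1-form $\phi(\cdot,s,\eta)$ on $Y$ has divergence $\langle Ds,\eta\rangle-\langle s,D\eta\rangle$, by (1) and minimality. Thus
$$
(Ds,\eta)-(s,D\eta)=-\int_{\partial Y}\langle n\times s,\eta\rangle\qquad(s,\eta\in H^1). \tag{5}
$$

## 4. Proof of the theorem

**Step 1: $D$ is onto.** Put $V=H^1_{\mu_X}$. By (3) and the hypotheses, there is $\varepsilon>0$ such that
$$
\|D\psi\|\ge \varepsilon\|\psi\|_{H^1}\qquad(\psi\in V). \tag{6}
$$
So $(D\,\cdot,D\,\cdot)$ is an equivalent inner product on $V$. Given $f\in H^2$, the Riesz representation theorem provides $\theta\in V$ with
$$
(D\theta,D\eta)=(f,\eta)\qquad(\eta\in V). \tag{7}
$$
Put $s=D\theta$. Taking $\eta$ supported in the interior gives $Ds=f$, and $s\in H^3$ by §5(a). Now (5) and (7) give $\int_{\partial Y}\langle n\times s,\eta\rangle=0$ for all $\eta\in V$. So $n\times s\in\nu_X$ along $\partial Y$, and $s\in H^3_{\nu_X}$ by Lemma 1.

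**Step 2: the kernel $K$ is finite-dimensional.** For $s\in K$, identity (3) with $L=\nu_X$ gives
$$
\|s\|_{H^1}^2\le C\big(\|s\|^2+\|s\|^2_{L^2(\partial Y)}\big).
$$
Since $H^1\to L^2(Y)\oplus L^2(\partial Y)$ is compact, the $H^1$ unit ball of $K$ is precompact. So $d=\dim K$ is finite, and $d=\operatorname{index}(Y,X)$ by Step 1.

**Step 3: the nonlinear problem.** We use the standard chart for submanifolds with constrained boundary, as in [3, 10]. Choose an auxiliary metric for which $X$ is totally geodesic near $\partial Y$. Any metric invariant under the fibrewise map $-1$ of a tubular neighbourhood of $X$ will do. Let $E:\nu\to M$ be its exponential map, defined near the zero section. This is a tubular neighbourhood map, and it takes a disc bundle in $\nu_X$ onto a neighbourhood of $\partial Y$ in $X$.

The submanifolds $C^1$-close to $Y$ with boundary in $X$ are then exactly the images of the maps $j_s=E\circ s$, where $s$ is a $C^1$-small section of $\nu$ with boundary values in $\nu_X$. Indeed, prolong $Y$ and $E$ slightly beyond $\partial Y$. The tubular projection is an embedding on such a submanifold and sends its boundary onto $\partial Y$, so it maps the submanifold diffeomorphically onto $Y$.

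Define a section $F(s)$ of $\nu$ by
$$
\langle F(s),\eta\rangle=\Big\langle\chi(dj_se_1,dj_se_2,dj_se_3),\ \tfrac{d}{dr}\Big|_{r=0}E(s+r\eta)\Big\rangle\qquad(\eta\in\nu).
$$
The first vector on the right is orthogonal to $dj_s(TY)$, and the second ranges over a complement of $dj_s(TY)$. Hence $F(s)=0$ exactly when $j_s(Y)$ is associative.

The value of $F(s)$ at a point is a smooth function of the 1-jet of $s$. So $F$ is a smooth map from a neighbourhood of $0$ in $H^3_{\nu_X}$ to $H^2$. Since $\chi$ is parallel and vanishes on $TY$, (2) gives
$$
dF_0(s)=\sum_{\rm cyc}\chi(\nabla_1^\perp s,e_2,e_3)=Ds .
$$

By density, choose smooth sections $k_1,\dots,k_d$ such that $\Pi s=\big((s,k_1),\dots,(s,k_d)\big)$ restricts to an isomorphism $K\to\mathbb R^d$. By Step 1, the map $(F,\Pi)$, with values in $H^2\times\mathbb R^d$, has invertible derivative at $0$. By the inverse function theorem, the zeros of $F$ near $0$ form a $d$-dimensional manifold, parametrized by
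$$
s_c=(F,\Pi)^{-1}(0,c),\qquad c\in\mathbb R^d\text{ small}.
$$
By §5(b), $s_c(y)$ is smooth in $(c,y)$. So these zeros are smooth submanifolds, and the $H^3$ and $C^\infty$ topologies agree on them. They form a neighbourhood of $Y$ in $\mathcal M_{Y,X}$. $\blacksquare$

**Remark.** Positivity was used only to obtain (6). If $Y$ is connected, it suffices that $\mathcal R-\mathcal A\ge0$ and $\mathcal D_{\mu_X}\ge0$, with one of them definite at one point. To see this, suppose that $\psi_j\in V$, $\|\psi_j\|_{H^1}=1$ and $\|D\psi_j\|\to0$. By (3), $\|\nabla^\perp\psi_j\|\to0$, so a subsequence converges in $H^1$ to a nonzero parallel section $\psi\in V$ with $D\psi=0$. Such a section vanishes nowhere, so the right side of (3) is positive, a contradiction. This also covers Gayet's corollary for totally geodesic $Y$ in a flat $M$.

## 5. Regularity

Both statements follow by translating the equation parallel to the boundary. This is Nirenberg's method [15] (see also [8]), in the form of the parameter trick of [1, 4].

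Take an interior chart, or a boundary chart $\{x_3\ge0\}$, with a trivialization of $\nu$ in which $\nu_X$ and $\mu_X$ are constant. Call $x_1,x_2$ *tangential* in a boundary chart, and call all three variables tangential in an interior chart. Let $\zeta$ be a cutoff function supported in the chart and equal to $1$ on an open set $U$. Finitely many such sets $U$ cover $Y$.

For a small tangential vector $\tau$, put
$$
(g_\tau\sigma)(x)=\sigma(x+\zeta(x)\tau).
$$
The operators $g_\tau$ are uniformly bounded automorphisms of each $H^k_L$. The chain rule and a change of variables give two facts:

* Conjugating a differential operator, linear or not, by $g_\tau$ gives an operator of the same order whose coefficients are smooth in $(\tau,x)$.
* We have $(g_\tau^{-1}\sigma,g_\tau^{-1}\eta)=(m_\tau\sigma,\eta)$, where the matrix $m_\tau(x)$ is smooth in $(\tau,x)$.

Note also that the coefficient of $\partial_3$ in $D$ is cross product with $\operatorname{grad}x_3$, which is invertible on $\nu$.

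**(a) In Step 1, $s=D\theta$ lies in $H^3$.** Define $P_\tau:V\to V^*$ and $\ell_\tau\in V^*$ by
$$
(P_\tau\sigma)(\eta)=(Dg_\tau^{-1}\sigma,Dg_\tau^{-1}\eta),\qquad \ell_\tau(\eta)=(f,g_\tau^{-1}\eta).
$$
By the two facts, $P_\tau$ is smooth in $\tau$. By (6), it is invertible for small $\tau$. Equation (7) says that $g_\tau\theta=P_\tau^{-1}\ell_\tau$.

Each first derivative of $\ell_\tau$ in $\tau$ has the form $\eta\mapsto(m_\tau g_\tau f,Z_\tau\eta)$, where $Z_\tau=g_\tau\,\partial_{\tau_i}(g_\tau^{-1})$ is a first-order operator with coefficients smooth in $(\tau,x)$. Since $f\in H^2$, the map $\tau\mapsto g_\tau f$ is $C^2$ into $L^2$. So $\ell_\tau$ is $C^3$ into $V^*$, and $g_\tau\theta$ is $C^3$ into $H^1$.

Thus, on $U$, the tangential derivatives of $\theta$ of order at most $3$ lie in $H^1$, and those of $s$ lie in $L^2$. This settles interior charts. In a boundary chart, $Ds=f$ expresses $\partial_3s$ linearly in $f,s,\partial_1s,\partial_2s$, with smooth coefficients. Induction on the number of $x_3$-derivatives gives $s\in H^3(U)$. $\blacksquare$

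**(b) In Step 3, $s_c(y)$ is smooth in $(c,y)$ for small $c$.** By the two facts, the map
$$
G(\tau,\sigma)=\big(g_\tau F(g_\tau^{-1}\sigma),\ \Pi g_\tau^{-1}\sigma\big)\in H^2\times\mathbb R^d
$$
is smooth for small $\tau$ and small $\sigma\in H^3_{\nu_X}$. Its $\sigma$-derivative at the origin is the isomorphism $(D,\Pi)$, and $G(\tau,g_\tau s_c)=(0,c)$. By the implicit function theorem, including its uniqueness statement, $(\tau,c)\mapsto g_\tau s_c$ is smooth into $H^3\subset C^1$ near the origin.

Hence, on $U$, all derivatives of $s_c(x)$ in $c$ and the tangential variables exist and are $C^1$ in $(c,x)$. This settles interior charts. In a boundary chart, since $dF_0=D$ and $s_c$ is $C^1$-small, the equation $F(s_c)=0$ can be solved pointwise as
$$
\partial_3s_c=\Theta(x,s_c,\partial_1s_c,\partial_2s_c),
$$
with $\Theta$ smooth. Suppose that all derivatives in $c$ and the tangential variables are $C^r$. Differentiating this equation shows that their $x_3$-derivatives are $C^r$ too, so they are all $C^{r+1}$. By induction, $s_c(x)$ is smooth. $\blacksquare$
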